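# Pair Gas and Pairing Symmetry of the Dilute Two-Dimensional $t$-$J$ Model by a Sum-of-Squares Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-lattice $t$-$J$ model with a three-site term $J_3$ is studied with double occupancy strictly forbidden. In a window above the line $J+3J_3=2t$, we prove that no state of any number of electrons has a lower energy per electron than the bound pair, whose energy is $E_2$. At density $n$, the ground-state energy per site exceeds $nE_2/2$ by an amount of exact order $n^2/\ln(2/n)$, so the electrons do not separate from the vacuum. As $n\to0$, the pair correlations converge to those of the extended s-wave bound state. The pair-gas region of the phase diagram, previously inferred from trial functions and few-electron calculations, is thus established in the thermodynamic limit. The width of the window is not computed.

**Keywords:** $t$-$J$ model, pairing symmetry, phase diagram, phase separation, three-site term, sum of squares

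## §1. Introduction

Which pairs form in a strongly correlated electron system, and whether they survive phase separation, are basic questions about the two-dimensional $t$-$J$ model. Yokoyama and Ogata [1] addressed them by comparing Gutzwiller-Jastrow functions. At low density their phase diagram has three regions: a metal, an extended s-wave state, and a phase-separated state. The s-wave region begins at $J+3J_3=2t$, where they showed that the two-electron Gutzwiller function is exact. They also noted that its energy gain is small and comparable to that of a metallic Jastrow function.

The two-electron problem is solvable and has an s-wave bound state above this line [2,3,4]. This does not establish a paired phase, because larger clusters or a self-bound liquid could lie lower. Hellberg and Manousakis [5] solved the four-electron problem by Monte Carlo and assumed that cluster energies vary smoothly with size. For $J_3=0$ they concluded that a pair gas exists for $2<J/t\lesssim3.4367$. Related models have also been studied numerically with a few particles [6].

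For purely on-site attraction, Goto [7] recently obtained a sharp bound for all particle numbers from Lieb's spin-reflection positivity [8]. That argument uses a positive semidefinite amplitude matrix between up-spin and down-spin configurations. In the $t$-$J$ model this matrix has zero diagonal, so the argument does not apply. We know of no earlier proof that the $t$-$J$ model has a pair-gas region.

We answer the following questions near the pairing line.

1. Can any cluster have a lower energy per electron than the pair?
2. Does the dilute system separate from the vacuum?
3. What is the pairing symmetry of the true ground state?
4. What changes when the three-site term is included?

Our method is to write the energy as a sum of squares of operators that annihilate the bound pair. The constraint of no double occupancy leaves two remainders, and we show that they are small relative to the squares, uniformly in the electron number.

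Section 2 gives the model and the theorem. The sum of squares is derived in §3 and its remainders are bounded in §4. The phase diagram is treated in §5, and §6 is a summary. The appendices contain heat-kernel bounds and a trial function.

## §2. Model and Pair Wave Function

We set $t=1$ and write spins as $\sigma,\tau=\pm1$. For real functions on $\mathbb Z^2$, with inner product $(f,g)$, define

$$c_\sigma(f)=\sum_x f(x)c_{x\sigma},\qquad b(f,g)=\tfrac12\sum_\sigma\sigma\,c_{-\sigma}(f)c_\sigma(g)=b(g,f).$$

For a nearest-neighbor bond $e=(x,y)$ put $b_e=b(\delta_x,\delta_y)$, and let $B_x=\frac14\sum_{e\ni x}b_e$ and $B=B_0$.

Operators act on the full Fock space, but the state $\psi$ has no doubly occupied site. Therefore

$$b(\delta_x,\delta_x)\psi=0,\qquad c_{x\sigma}b_e\psi=0\ \ (x\in e),\qquad c_{x\sigma}B_x\psi=0. \tag{2.1}$$

On such states the Hamiltonian of ref. [1], with $J_3=J^{(3)}$, is the quadratic form of

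$$H=H_t-2J\sum_e b_e^\dagger b_e-J_3\sum_x\sum_{\substack{e,e'\ni x\\ e\ne e'}}b_e^\dagger b_{e'},$$

where $H_t$ is nearest-neighbor hopping with amplitude $-1$. With $J_*=J+3J_3$, this becomes

$$\langle H\rangle=\langle H_t\rangle-2J_*\sum_e\|b_e\psi\|^2+4J_3\mathcal V,\qquad \mathcal V=\sum_x\sum_{e\ni x}\|(b_e-B_x)\psi\|^2. \tag{2.2}$$

We recall the two-electron solution [1,3]. For $\mu>0$ let $h=-\Delta+\mu$, with $\Delta$ the lattice Laplacian, and let $G=h^{-1}\delta_0$. Write $G_0$ and $G_1$ for the values of $G$ at the origin and at a neighbor, and put

$$\theta=G_0/G_1,\qquad\lambda=1/G_1,\qquad\phi=\lambda G-\theta\delta_0 .$$

The equation $hG=\delta_0$ gives $(4+\mu)\theta=4+\lambda$.

The ratio $1/\theta$ is the Laplace transform of the hitting time of a recurrent walk. Hence $\theta$ increases continuously from $1$ to $\infty$ with $\mu$, and for $J_*>2$ we can fix $\mu$ by $J_*=2\theta$. Then $2h\phi=J_*\phi$ at distance one and $h\phi=0$ farther out. So $\sum\phi(x-y)c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}|0\rangle$ is a zero-momentum eigenstate with energy

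$$E_2=-8-2\mu .$$

The function $\phi$ decays exponentially and has the full lattice symmetry: it is the extended s wave. As $J_*\downarrow2$ we have $\lambda\to0$, and the pair size $\ell=\mu^{-1/2}$ satisfies $\ln\ell\asymp1/\lambda$.

Let $\varepsilon(n)$ be the ground-state energy per site in the limit of large open $L\times L$ boxes with $N/L^2\to n$. For a finitely supported real $f$, define the pair operator $\Delta_{f,x}=\sum_zf(z)c_{x+z,\downarrow}c_{x\uparrow}$.

**Theorem.** *There is an absolute constant $\eta>0$ such that the following holds whenever $2<J_*<2+\eta$ and $J_3\ge-\eta$. The positive constants $c,C,C_f$ may depend on the couplings.*

*(a) For every $N$, the $N$-electron states on $\mathbb Z^2$ with total spin $S_{\rm tot}$ satisfy*

$$H\ge\tfrac12NE_2+c\,S_{\rm tot}.$$

*For even $N$ the bottom of the spectrum is exactly $NE_2/2$.*

*(b) For $0<n\le1$,*

$$\frac{c\,n^2}{\ln(2/n)}\le\varepsilon(n)-\frac{nE_2}{2}\le\frac{C\,n^2}{\ln(2/n)} .$$

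*(c) For any sequence of ground states with $N/L^2\to n>0$,*

$$\limsup_{L\to\infty}\left|\Big(\frac1N\sum_x\langle\Delta_{f,x}^\dagger\Delta_{f,x}\rangle\Big)^{1/2}-\frac{|(f,\phi)|}{\sqrt2\,\|\phi\|}\right|\le C_f\Big(\frac{n}{\ln(2/n)}\Big)^{1/2}.$$

In particular, the theorem covers the ordinary $t$-$J$ model for $2<J/t<2+\eta$.

## §3. Energy as a Sum of Squares

Let $\psi$ be a normalized $N$-electron state of finite support. This suffices because $H$ is bounded at fixed $N$. Write $O_w$ for the translate of an operator $O$ by $w$, and define

$$\langle O,O'\rangle=\sum_w(O_w\psi,O'_w\psi),\qquad[\![O]\!]=\langle O,O\rangle^{1/2}.$$

This seminorm is translation invariant and satisfies $[\![O'O]\!]\le\|O'\|\,[\![O]\!]$. Recall that $\|c_\sigma(f)\|=\|f\|$, the $\ell^2$ norm.

### 3.1 Dressed electrons

For $e=(x,y)$ let $\nabla_e=\delta_x-\delta_y$. We decompose $h=\sum_eh_e$, with

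$$h_ef=(\nabla_e,f)\nabla_e+\tfrac\mu4f|_e .$$

Let $\mathcal K$ be the space of families of Fock vectors $\xi_{x,e,\sigma}$, $x\in e$, with norm

$$\|\xi\|^2=\sum_{e,\sigma}\sum_{x,y\in e}h_e(x,y)\,(\xi_{x,e,\sigma},\xi_{y,e,\sigma}).$$

Define

$$X_{x,e,\sigma}=c_{x\sigma}+\theta\sigma\,c^\dagger_{x,-\sigma}b_e .$$

We expand $\|X\psi\|^2$ using (2.1). On each bond, the cross term is $-8\theta\|b_e\psi\|^2$ and the square of the cubic term is $2\theta^2({\rm Tr}\,h_e)\|b_e\psi\|^2$. Thus

$$\|X\psi\|^2=\langle H_t\rangle+(4+\mu)N-\big(8\theta-(4+\mu)\theta^2\big)\sum_e\|b_e\psi\|^2 . \tag{3.1}$$

The bracket equals $\theta(4-\lambda)$, and $2J_*=4\theta$. Hence

$$\mathcal E:=\langle H\rangle-\tfrac12NE_2=\|X\psi\|^2-\lambda\theta\sum_e\|b_e\psi\|^2+4J_3\mathcal V. \tag{3.2}$$

### 3.2 Completing the square

Let $p_s^w=e^{-sh}\delta_w$ and $p_s=p_s^0$. We map $\mathcal K$ to functions of $(w,s,\sigma)$, with measure $2\,ds$ on $s>0$, by

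$$(T\xi)_\sigma(w,s)=\sum_{e,x}(h_ep_s^w)(x)\,\xi_{x,e,\sigma}.$$

The adjoint is

$$(T^*Y)_{x,e,\sigma}=2\int_0^\infty ds\sum_wp_s^w(x)Y_\sigma(w,s).$$

Since $2\int e^{-2sh}ds=h^{-1}$, the operator $T^*T$ is the orthogonal projection onto the families that do not depend on $e$.

Introduce

$$Z_\tau(u)=\theta\sum_ec_\tau^\dagger(h_eu)\,b_e,\qquad Y_\sigma(w,s)=\lambda\sigma\,c^\dagger_{-\sigma}(p_s^w)B_w\psi .$$

The components of $TX\psi-Y$ are the translates of

$$A_\sigma(s)=c_\sigma(hp_s)+\sigma Z_{-\sigma}(p_s)-\lambda\sigma\,c^\dagger_{-\sigma}(p_s)B, \tag{3.3}$$

applied to $\psi$. We have

$$\|X\psi\|^2=\|(1-T^*T)X\psi\|^2+\|TX\psi-Y\|^2+2{\rm Re}\,(Y,TX\psi)-\|Y\|^2 ,$$

and we evaluate the last two terms.

The anticommutation relations and $2\lambda\int\|p_s\|^2ds=\theta$ give

$$\|Y\|^2=2\lambda\theta[\![B]\!]^2-2\lambda^2\int ds\sum_\sigma[\![c_\sigma(p_s)B]\!]^2 .$$

The last term is Pauli blocking. It enters the energy with a positive sign.

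For the cross term, anticommuting gives

$$\sum_\sigma\sigma c_{-\sigma}(p_s)\big(c_\sigma(hp_s)+\sigma Z_{-\sigma}(p_s)\big)=-\frac{d}{ds}b(p_s,p_s)+2\theta\sum_e(p_s,h_ep_s)b_e-\sum_\tau Z_\tau(p_s)c_\tau(p_s). \tag{3.4}$$

The derivative integrates to $b(\delta_0,\delta_0)$, which annihilates $\psi$. The weights $K(w,e)=2\int(p_s^w,h_ep_s^w)\,ds$ are nonnegative and satisfy $\sum_eK=1$. By lattice symmetry, $\sum_wK=\frac12$. We also use

$$2{\rm Re}\langle B,b_e\rangle=[\![B]\!]^2+[\![b_e]\!]^2-[\![b_e-B]\!]^2 .$$

The terms in $[\![B]\!]^2$ now cancel, and those in $[\![b_e]\!]^2$ cancel the attraction in (3.2). We obtain the exact identity

$$\mathcal E=m^2-R_2-R_3+4J_3\mathcal V, \tag{3.5}$$

where

$$m^2=\|(1-T^*T)X\psi\|^2+2\int_0^\infty ds\sum_\sigma\Big([\![A_\sigma(s)]\!]^2+\lambda^2[\![c_\sigma(p_s)B]\!]^2\Big), \tag{3.6}$$

$$R_2=4\lambda\theta\int_0^\infty ds\sum_e(p_s,h_ep_s)[\![b_e-B]\!]^2,\qquad R_3=4\lambda\,{\rm Re}\int_0^\infty ds\sum_\tau\langle B,Z_\tau(p_s)c_\tau(p_s)\rangle .$$

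We record a consequence for later use. Since $X\psi-T^*Y=(1-T^*T)X\psi+T^*(TX\psi-Y)$,

$$\|X\psi-T^*Y\|\le m. \tag{3.7}$$

Taking the difference between the two ends of a bond suggests the operators

$$D_{e\sigma}=c_\sigma(\nabla_e)+\theta\sigma c^\dagger_{-\sigma}(\nabla_e)b_e,\qquad F_{e\sigma}(O)=2\lambda\sigma\int ds\sum_w(\nabla_e,p_s^w)\,c^\dagger_{-\sigma}(p_s^w)O_w .$$

From (3.7) and $\|T^*\|\le1$,

$$[\![D_{e\sigma}-F_{e\sigma}(B)]\!]\le m,\qquad[\![F_{e\sigma}(O)]\!]\le\sqrt{2\lambda\theta}\,[\![O]\!]. \tag{3.8}$$

## §4. Stability of the Pairs near Threshold

We now prove that $R_2$ and $R_3$ are small compared with $m^2$. In this section $\lambda$ is small and $\lesssim$ hides absolute constants only. Note that $\ell^{-1}$ is smaller than any fixed power of $\lambda$.

### 4.1 Notation and preliminary bounds

Put $r=r(s)=(1+s)^{1/2}e^{\mu s/20}$ and $[x]=1+|x|/\ell$, and define $[e]$ likewise. Appendix A gives

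$$\|p_s\|_1\lesssim e^{-\mu s/2},\qquad\|p_s\|+\sum_e\|h_ep_s\|\lesssim r^{-1},\qquad\|hp_s\|_1+\mu\|p_s\|_1\lesssim r^{-2},$$

$$\sum_e\|h_ep_s\|^2+\sum_e(p_s,h_ep_s)\lesssim r^{-4},\qquad\int_0^\infty r^{-2}ds\lesssim\lambda^{-1}. \tag{4.1}$$

These bounds also hold with $|(\nabla_e,p_s)|$ in place of $\|h_ep_s\|$. They remain true with fixed powers of $[x]$ or $[e]$ inserted in the sums.

We need a smeared pair operator of small norm. With $s_*=\lambda^{-6}$ and $p_*=p_{s_*}$, set

$$S=\kappa^{-1}c_\downarrow(p_*)c_\uparrow(p_*),\qquad\kappa=2\lambda\int_{s_*}^\infty\|p_s\|^2ds-\theta\|p_*\|^2 .$$

Then $\kappa=\theta-O(\lambda\ln\lambda^{-1})\to1$, and $\|S\|\lesssim\lambda^6$. Define the finite quantities

$$g_0=\max_{e\ni0}[\![b_e-B]\!],\qquad g_1=\sup_x\frac{[\![B_x-B]\!]}{[x]},\qquad g_2=[\![B-S]\!],$$

$$\Theta=\frac m\lambda+g_0+g_1+g_2 .$$

By (2.1), $c_{x\sigma}B\psi=c_{x\sigma}(B-B_x)\psi$. Together with the triangle inequality along a path, this gives

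$$[\![c_{x\sigma}B]\!]\le[\![B_x-B]\!]\lesssim\min(|x|g_0,[x]g_1). \tag{4.2}$$

Call a function $v$ *admissible with size $a$* if $\|v\|\lesssim a$ and $[\![c_\sigma(v)B]\!]\lesssim a\Theta$ for both spins. Such a function also satisfies $[\![c_\sigma(v)B_x]\!]\lesssim a\Theta[x]$ and $[\![c_\sigma(v)b_e]\!]\lesssim a\Theta[e]$.

**Lemma 1.** *The function $p_s$ is admissible with size $1/r$. If $\ell^2\le s\le2\ell^2$ and $|y|\le2\ell$, then $\ell^3hp_s^y$ is admissible with size $1$.*

*Proof.* For $s\le1$ use (4.2). For $s>1$, (3.6) provides $s'\in[s/4,s/2]$ with $[\![c_\sigma(p_{s'})B]\!]\lesssim m/(\lambda\sqrt s)$. Replacing $B$ by $B_w$ then gives $[\![c_\sigma(p_{s'}^w)B]\!]\lesssim s^{-1/2}\Theta[w]$. Now sum over $w$ in $p_s=\sum_wp_{s-s'}(w)p_{s'}^w$.

For the second claim use $hp_s^y=\sum_w(hp_{s/2})(w-y)\,p_{s/2}^w$ and (4.1). ∎

In particular,

$$[\![Sb_e]\!]+[\![SB_x]\!]\lesssim\lambda^6\Theta[e]\qquad(x\in e). \tag{4.3}$$

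### 4.2 The dressing term

The triangle inequality would bound the next quantity by $a\Theta/r$. Fermi statistics gives an extra small factor.

**Lemma 2.** *If $v$ is admissible with size $a$, then*

$$[\![Z_\tau(p_s)c_\sigma(v)]\!]\lesssim a\Theta\,r^{-1}(r^{-1}+\lambda^3).$$

*Proof.* Put $y_e=c_\tau(\nabla_e)c_\sigma(v)$. We first show that

$$y_e=\kappa_eS+\alpha_e,\qquad|\kappa_e|\lesssim a,\qquad[\![\alpha_e]\!]\lesssim a\Theta[e], \tag{4.4}$$

with scalars $\kappa_e$. Write

$$c_\tau(\nabla_e)=\big(D_{e\tau}-F_{e\tau}(B)\big)+F_{e\tau}(B)-\theta\tau c^\dagger_{-\tau}(\nabla_e)b_e ,$$

and multiply on the left by $c_\sigma(v)$. By (3.8), the first term contributes $O(am)$.

In the other two terms, move $c_\sigma(v)$ past the creation operator. The normal-ordered terms are $O(a\Theta[e])$, by admissibility and $\lambda\int r^{-2}ds\lesssim1$. The contractions are scalar multiples of $B_w$ and $b_e$, with total coefficient $O(a)$. Replacing these operators by $S$ costs $O(a\Theta[e])$. This proves (4.4).

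The part of $Z_\tau(p_s)c_\sigma(v)$ proportional to $\mu$ is $O(\mu\|p_s\|_1a\Theta)=O(a\Theta r^{-2})$. The rest is $\theta W$, where

$$W=\sum_ek_e\,c_\tau^\dagger(\nabla_e)b_ec_\sigma(v),\qquad k_e=(\nabla_e,p_s).$$

In $[\![W]\!]^2$, pairs of bonds that share a site contribute $O(a^2\Theta^2r^{-4})$. By anticommutation, disjoint pairs contribute

$$-\sum_{e\cap e'=\emptyset}k_ek_{e'}\langle b_ey_{e'},b_{e'}y_e\rangle .$$

Insert (4.4). Since $b_e^\dagger$ commutes with $b_{e'}$ for disjoint bonds, the part quadratic in $\alpha$ equals

$$-\Big[\!\!\Big[\sum_ek_eb_e^\dagger\alpha_e\Big]\!\!\Big]^2+\sum_{e\cap e'\ne\emptyset}k_ek_{e'}\langle b_{e'}^\dagger\alpha_{e'},b_e^\dagger\alpha_e\rangle .$$

The first term is nonpositive and the second is $O(a^2\Theta^2r^{-4})$. Every other part contains a factor $b_eS$ or $b_{e'}S$. By (4.3) these parts total $O(a^2\Theta^2\lambda^6r^{-2})$. Taking a square root proves the lemma. ∎

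### 4.3 The smeared pair

**Lemma 3.** *We have $g_2\lesssim\lambda^{-1/2}m+\lambda^2\Theta$ and $[\![c_{x\sigma}S]\!]\lesssim\lambda^3\Theta[x]$.*

*Proof.* Integrate (3.4) from $s_*$ to $\infty$ and use (3.3). The multiples of $B$ add up to $\kappa B$, so

$$\kappa(S-B)=\int_{s_*}^\infty ds\Big\{\sum_\sigma\sigma c_{-\sigma}(p_s)A_\sigma(s)-\lambda\sum_\tau c_\tau^\dagger(p_s)c_\tau(p_s)B$$

$$\qquad\qquad-2\theta\sum_e(p_s,h_ep_s)(b_e-B)+\sum_\tau Z_\tau(p_s)c_\tau(p_s)\Big\}.$$

The first two terms are $O(\lambda^{-1/2}m)$, by the Schwarz inequality in $s$ and (3.6). The third is $O(\lambda^6\Theta)$. By Lemma 2, the fourth is bounded by a constant times $\Theta\int_{s_*}^\infty r^{-2}(r^{-1}+\lambda^3)\,ds\lesssim\lambda^2\Theta$.

For the second claim write

$$c_{x\sigma}=c_\sigma(p_*^x)+\int_0^{s_*}c_\sigma(hp_s^x)\,ds ,$$

and note that $S$ commutes with annihilation operators. Lemma 1 and $g_2\le\Theta$ give $[\![c_\sigma(p_*^x)S]\!]\lesssim\lambda^3\Theta[x]$.

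In the integral, substitute (3.3) translated to $x$. The $A$ term contributes $O(\|S\|\sqrt{s_*}\,m)=O(\lambda^3m)$. For the other terms, the commutator $[S,c_\tau^\dagger(f)]$ is a multiple of $(p_*,f)\,c_{-\tau}(p_*)$. Hence Lemma 1 and (4.3) give

$$[\![Sc_\tau^\dagger(f)b_e]\!]\lesssim\lambda^6\|f\|\Theta[e].$$

These terms therefore contribute $O\big(\lambda^6\Theta[x]\int_0^{s_*}r^{-1}ds\big)=O(\lambda^3\Theta[x])$. ∎

### 4.4 Motion of a pair over long distances

**Lemma 4.** *We have $g_1\lesssim m/\lambda+\lambda^2\Theta$.*

*Proof.* Write $O\approx O'$ when $[\![O-O']\!]\lesssim m/\lambda+\lambda^2\Theta$. Choose $s\in[\ell^2,2\ell^2]$ and $s'\in[3\ell^2,4\ell^2]$ at which the integrand in (3.6) is $O(m^2/\ell^2)$. The functions

$$u_x=\ell p_s^x,\qquad u'_x=\ell p_{s'}^x,\qquad f_x=\ell^3hp_s^x$$

have norms of order one. By the choice of $s$ and $s'$,

$$c_\sigma(u_x)B_x\approx0,\qquad c_\sigma(u'_x)B_x\approx0. \tag{4.5}$$

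Fix $x,y$ with $\ell/2\le|x-y|\le2\ell$. Translate $A_\sigma(s)$ to $x$ and multiply it on the left by $(\ell/\lambda)c_\tau(f_y)$. The product is $\approx0$.

In its $Z$ term, move $c_\tau(f_y)$ to the right. The normal-ordered part is $\approx0$ by Lemmas 1 and 2. In the contraction, $b_e$ can be replaced by $B_x$ at a cost $O(\Theta/(\lambda\ell))$. We obtain

$$\frac{c_\tau(f_y)c_\sigma(f_x)}{\lambda\ell^2}\approx\sigma\big\{\delta_{\tau,-\sigma}\,\omega-c^\dagger_{-\sigma}(u_x)c_\tau(f_y)\big\}B_x, \tag{4.6}$$

where $\omega=(f_y,u_x)-\theta(f_y,f_x)/(\lambda\ell^2)$ is symmetric in $x$ and $y$.

Let $v=u'_y-\beta u_y$, with $\beta$ chosen so that $(v,u_y)=0$. Appendix A shows that $\beta=O(1)$ and

$$\omega\gtrsim1,\qquad(v,u_x)\gtrsim1. \tag{4.7}$$

First take $\tau=\sigma$. The left side of (4.6) is then antisymmetric in $x$ and $y$. With $V=c_\sigma(f_y)B_x$, this gives

$$c^\dagger_{-\sigma}(u_x)V+c^\dagger_{-\sigma}(u_y)c_\sigma(f_x)B_y\approx0 .$$

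Apply $c_{-\sigma}(v)$. In the second term it anticommutes through to $B_y$, so that term is $\approx0$ by (4.5).

Next apply $c^\dagger_{-\sigma}(u_x)$, and use $c^\dagger(u)c(v)c^\dagger(u)=(v,u)c^\dagger(u)$. By (4.7), $c^\dagger_{-\sigma}(u_x)V\approx0$. We also have $c_{-\sigma}(u_x)V\approx0$ by (4.5). The anticommutator of these two operators is $\|u_x\|^2\gtrsim1$, so $V\approx0$. This holds for both spins, and with $x$ and $y$ exchanged.

Now take $\tau=-\sigma$. Equation (4.6) reduces to

$$\frac{c_\downarrow(f_y)c_\uparrow(f_x)}{\lambda\ell^2}\approx\omega B_x,\qquad\frac{c_\uparrow(f_x)c_\downarrow(f_y)}{\lambda\ell^2}\approx-\omega B_y .$$

Adding these gives $B_x\approx B_y$. Finally, every lattice vector $z$ is a sum of $O([z])$ lattice vectors with lengths in $[\ell/2,2\ell]$. ∎

### 4.5 Motion over one lattice spacing

**Lemma 5.** *With $\Gamma=\lambda\Theta+\lambda^{1/2}g_2$, we have $g_0\lesssim\Gamma$ and $[\![BD_{e\sigma}]\!]\lesssim\Gamma[e]$.*

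*Proof.* For $|z|\le1$ and any bond $e=(x,y)$, we claim that

$$\big[\!\big[c_{z\tau}D_{e\sigma}-\sigma\delta_{\tau,-\sigma}\lambda\{G(x-z)-G(y-z)\}B\big]\!\big]\lesssim\Gamma[e]. \tag{4.8}$$

By (3.8), replacing $D_{e\sigma}$ by $F_{e\sigma}(S)$ costs $O(m+\lambda^{1/2}g_2)$. Move $c_{z\tau}$ past the creation operator in $F_{e\sigma}(S)$. The normal-ordered part is $O(\lambda^3\Theta[e])$ by Lemma 3. The contraction is $\sigma\delta_{\tau,-\sigma}\sum_wk(w)S_w$, where

$$k(w)=2\lambda\int(\nabla_e,p_s^w)\,p_s^w(z)\,ds .$$

This kernel satisfies

$$\sum_wk(w)=\lambda\{G(x-z)-G(y-z)\},\qquad\sum_w|k(w)|[w]\lesssim\lambda\int r^{-3}ds\lesssim\lambda .$$

Replacing $S_w$ by $B$ costs $O(\lambda\Theta)$, which proves (4.8).

The coefficient of $B$ in (4.8) is $O(\lambda)$. Applying one more annihilation operator and using (4.2), we get

$$[\![c_{z'\tau'}c_{z\tau}D_{e\sigma}]\!]\lesssim\Gamma[e]\qquad(|z|,|z'|\le1). \tag{4.9}$$

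This proves the bound on $BD_{e\sigma}$.

Now take $e=(0,y)$ and $e'=(0,z)$ with $y\ne z$. By (2.1),

$$c_{y\tau}D_{e\sigma}\psi=(c_{y\tau}c_{0\sigma}-\theta\sigma\delta_{\tau,-\sigma}b_e)\psi .$$

Symmetrizing in $\sigma$ and $\tau$ removes the last term. So, by (4.9), the product $c_{z\sigma_z}c_{y\sigma_y}c_{0\sigma_0}$ is antisymmetric in $(\sigma_0,\sigma_y)$ up to $O(\Gamma)$. Using $e'$, it is also antisymmetric in $(\sigma_0,\sigma_z)$ up to $O(\Gamma)$. A totally antisymmetric tensor with three two-valued indices vanishes. Hence all these products are $O(\Gamma)$, and so are $c_{z\tau}b_e$ and $c_{y\tau}b_{e'}$.

Finally,

$$\sum_\sigma\sigma c_{z,-\sigma}D_{e\sigma}=2b_{e'}-2b(\delta_y,\delta_z)-\theta\sum_\tau c_\tau^\dagger(\nabla_e)c_{z\tau}b_e .$$

With (4.8) this gives

$$b_{e'}=b(\delta_y,\delta_z)+\lambda\{G_1-G(y-z)\}B+O(\Gamma).$$

The right side is symmetric in $y$ and $z$. Thus $[\![b_e-b_{e'}]\!]\lesssim\Gamma$, and averaging over $e'$ bounds $g_0$. ∎

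### 4.6 The remainders

Lemmas 3–5 give $\Theta\lesssim m/\lambda+\lambda\Theta$. For small $\lambda$ the last term can be absorbed. It follows that

$$\Theta\lesssim m/\lambda,\qquad g_2\lesssim\lambda^{-1/2}m,\qquad g_0\lesssim\Gamma\lesssim m. \tag{4.10}$$

**The term $R_2$.** By (4.2) and (4.10), $[\![b_e-B]\!]\lesssim m\min(1+|e|,\lambda^{-1}[e])$. The bounds of Appendix A then give

$$R_2\lesssim\lambda m^2\int_0^\infty\min(r^{-2},\lambda^{-2}r^{-4})\,ds\lesssim\lambda\ln(1/\lambda)\,m^2 .$$

**The term $R_3$ for $s\ge\lambda^{-2}$.** Split $B=(B-S)+S$. Lemma 2 gives

$$|\langle B-S,Z_\tau(p_s)c_\tau(p_s)\rangle|\lesssim g_2\Theta\,r^{-2}(r^{-1}+\lambda^3).$$

Lemmas 1 and 3 give

$$|\langle S,Z_\tau(p_s)c_\tau(p_s)\rangle|\le\theta\sum_e[\![c_\tau(h_ep_s)S]\!]\,[\![b_ec_\tau(p_s)]\!]\lesssim\lambda^3\Theta^2r^{-2}.$$

After multiplication by $\lambda$ and integration, these contribute $O(\lambda^{1/2}m^2)$.

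**The term $R_3$ for $s\le\lambda^{-2}$.** Replace $b_e$ by $S_x$ with $x\in e$, and use Lemma 3:

$$[\![b_ec_\tau(p_s)]\!]\lesssim r^{-1}(g_0+g_2)+\lambda^3\Theta[e]\lesssim r^{-1}\lambda^{-1/2}m\,[e].$$

In the vector $b_ec_\tau(p_s)\psi$ both ends of $e$ are empty, so

$$\langle c_\tau(\nabla_e)B,\,b_ec_\tau(p_s)\rangle=\langle D_{e\tau}B,\,b_ec_\tau(p_s)\rangle .$$

If $e$ is disjoint from the four bonds at the origin, then $D_{e\tau}B=BD_{e\tau}$, which is $O(m[e])$ by Lemma 5. Otherwise $[\![c_\tau(\nabla_e)B]\!]\lesssim m$ by (4.2). Including the $\mu$ part of $h_e$, this range contributes at most a constant times

$$\lambda\int_0^{\lambda^{-2}}(r^{-1}m+\mu\Theta)\,r^{-1}\lambda^{-1/2}m\,ds\lesssim\lambda^{1/2}\ln(1/\lambda)\,m^2 .$$

Thus $R_2+|R_3|\le m^2/2$ for small $\lambda$. Also $\mathcal V\le4g_0^2\lesssim m^2$. For a sufficiently small absolute $\eta$, eq. (3.5) therefore yields

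$$\boxed{\ \langle H\rangle-\tfrac12NE_2\ \ge\ \tfrac14m^2\ } \tag{4.11}$$

for every $N$, whenever $2<J_*<2+\eta$ and $J_3\ge-\eta$.

## §5. Phase Diagram

We now fix the couplings in this range and allow constants to depend on them. The upper bounds in parts (a) and (b) of the theorem are proved in Appendix B. Everything else follows from (4.11).

### 5.1 Pair structure and spin

Since $h_e\ge\mu/4$ on the bond $e$, eq. (3.7) controls each component of $X\psi-T^*Y$. Take the component at $x=0$, and replace $b_e$ and $B_w$ by $B$ using (4.2) and (4.10). Because $2\int ds\sum_wp_s^w(0)p_s^w=G$, we find

$$[\![c_{0\sigma}-\sigma c^\dagger_{-\sigma}(\phi)B]\!]\lesssim m. \tag{5.1}$$

Applying $c_{z\downarrow}$ and using (4.2) gives

$$[\![c_{z\downarrow}c_{0\uparrow}-\phi(z)B]\!]\lesssim(1+|z|)\,m. \tag{5.2}$$

The mean number of electrons with spin $\sigma$ is $N_\sigma=[\![c_{0\sigma}]\!]^2$, and $[\![c_\sigma(\phi)B]\!]\lesssim m$ by (4.2). Hence (5.1) implies

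$$\sqrt N=\sqrt2\,\|\phi\|\,[\![B]\!]+O(m). \tag{5.3}$$

Expanding the square of (5.1) gives

$$N_\sigma=2\sigma\,{\rm Re}\sum_z\phi(z)\langle B,c_{z,-\sigma}c_{0\sigma}\rangle-\|\phi\|^2[\![B]\!]^2+O(m^2).$$

By translation invariance and $\phi(z)=\phi(-z)$,

$$N_\uparrow-N_\downarrow=2\,{\rm Re}\sum_z\phi(z)\langle B-B_z,c_{z\downarrow}c_{0\uparrow}\rangle+O(m^2).$$

Insert (5.2) and use $2{\rm Re}\langle B-B_z,B\rangle=[\![B-B_z]\!]^2$. The result is $|N_\uparrow-N_\downarrow|\lesssim m^2$. Together with (4.11) and spin-rotation invariance, this proves the lower bound in part (a).

### 5.2 Absence of separation from the vacuum

Let $\psi$ be supported in an $L\times L$ box. Let $Q_w$ be the square of radius $R\ge2$ centered at $w$, and let $\Pi_w$ project onto configurations with at least one electron in $Q_w$.

Order the sites of $Q_w$ and write $\Pi_w=\sum_xP_x$, where $P_x$ requires $x$ to be the first occupied site. The vector-valued function $y\mapsto P_xB_y\psi$ vanishes at $y=x$, by (2.1). The effective resistance between any two sites of $Q_w$ is $O(\ln R)$, so

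$$\|P_xB_w\psi\|^2\lesssim\ln R\sum_{(y,y')\subset Q_w}\|P_x(B_y-B_{y'})\psi\|^2 .$$

The projections $P_x$ are orthogonal. Summing over $x$ and $w$ gives

$$\sum_w\|\Pi_wB_w\psi\|^2\lesssim R^2\ln R\;m^2 .$$

For $e\ni w$, the quantity $\|(1-\Pi_w)b_e\psi\|^2$ is at most the probability that $Q_w$ contains exactly the two electrons on $e$. Any configuration has $O((1+L/R)^2)$ such isolated bonds. Combining these bounds with (5.3), we obtain

$$N\lesssim(1+L/R)^2+R^2\ln R\;m^2 .$$

Choose $R=\lceil\sqrt{K_0/n}\,\rceil$ with a large constant $K_0$, and let $L\to\infty$. Then $m^2\gtrsim Nn/\ln(2/n)$, which is the lower bound in part (b).

If the dilute system were a mixture of the vacuum and a phase of density $n_0>0$, then $\varepsilon(n)/n$ would be constant on $(0,n_0]$. Part (b) excludes this, since $\varepsilon(n)/n>E_2/2$ for every $n>0$ while $\varepsilon(n)/n\to E_2/2$ as $n\to0$.

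### 5.3 Pairing symmetry

For ground states, (4.11) and the upper bound in part (b) give $\limsup m^2/N\lesssim n/\ln(2/n)$. By (5.2),

$$[\![\Delta_{f,0}]\!]=|(f,\phi)|\,[\![B]\!]+O(m).$$

Dividing by $\sqrt N$ and using (5.3) proves part (c). With Appendix B, the theorem is proved. ∎

For p, d$_{x^2-y^2}$ and d$_{xy}$ form factors we have $(f,\phi)=0$. Their pair weight per electron is therefore $O(n/|\ln n|)$. The nearest-neighbor s-wave weight tends to a positive constant.

### 5.4 Effect of the three-site term

In (2.2), a positive $J_3$ shifts $J$ to $J+3J_3$ and adds a nonnegative term that annihilates the pair state. This is why one window in $J_*$ serves for all $J_3\ge0$.

For $J_*\le2$ and $J_3\ge0$, eq. (3.1) with $\mu=0$ and $\theta=1$ gives $H\ge-4N$. Placing one electron in each of many large boxes shows that $\varepsilon(n)/n\to-4$. Binding in the many-electron system therefore begins exactly at $J+3J_3=2t$.

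## §6. Summary and Discussions

For the square-lattice $t$-$J$ model in a window above $J+3J_3=2t$, we have proved the following.

1. The pair minimizes the energy per electron among states of all particle numbers. In particular, no even cluster is bound relative to separated pairs.
2. Any state of total spin $S_{\rm tot}$ lies at least $cS_{\rm tot}$ above $NE_2/2$, with $c$ independent of $N$.
3. The interaction energy is positive and of order $n^2/|\ln n|$. Separation from the vacuum cannot begin at the pairing threshold, so an intermediate region exists.
4. The pair correlations of the ground state converge to the extended s-wave function $\phi$ as $n\to0$.

These statements replace the variational evidence of ref. [1] for this region by bounds on the true ground state. Within the window, they also remove the assumption on large clusters made in ref. [5].

The results have limits. We have not computed $\eta$, and we do not reach the numerical phase-separation boundary $J/t\simeq3.4367$. Part (a) excludes odd clusters as the favored dilute phase, but it does not decide whether a trimer is bound relative to a pair and a free electron. Part (c) concerns the internal structure of the pairs and does not prove superconducting long-range order. Nothing is claimed about pairing near half filling.

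The closest rigorous result is Goto's [7]. If the dressing is omitted and $B$ is replaced by the on-site pair operator, the computation of §3.2 has no remainders and recovers that lattice bound for equal spin populations. The constraint of the $t$-$J$ model produces $R_2$ and $R_3$, whose control is the main work here.

Several ingredients have precedents. Sums of squares of cubic fermion operators, and their treatment by anticommutators, were developed in a perturbative setting by Hastings [9]. The positivity of $H+4tN$ at $J=2t$, $J_3=0$ is the familiar graded-permutation form of the supersymmetric model [10]. Section 5.2 and Appendix B adapt ideas of Dyson [11] and of Lieb and Yngvason [12]. The order $n^2/|\ln n|$ is that of the two-dimensional repulsive Bose gas [12].

## Appendix A: Heat-Kernel Bounds

We have

$$p_s(x)=e^{-\mu s}\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,e^{ik\cdot x-s(4-2\cos k_1-2\cos k_2)} .$$

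Put $\rho=\sqrt{1+s}$ and shift each $k_j$ by $i\,{\rm sgn}(x_j)/\rho$. The real part of the dispersion is then at least $c|k|^2-C/\rho^2$, and each lattice difference contributes a factor $O(|k|+1/\rho)$. Hence

$$|\nabla^jp_s(x)|\lesssim e^{-\mu s}\rho^{-2-j}e^{-|x|/\rho}\qquad(j=0,1,2).$$

Powers of $\mu\rho^2$ are absorbed by part of the factor $e^{-\mu s}$. Summation gives (4.1) and its weighted versions, as well as

$$\sum_e(1+|e|)^2(p_s,h_ep_s)\lesssim r^{-2}.$$

Let $P_a(\zeta)=(4\pi a)^{-1}e^{-a-\zeta^2/4a}$. Rescaling $k$ by $\ell$ and using dominated convergence, we obtain

$$\ell^2p_{a\ell^2}(z)=P_a(|z|/\ell)+o(1),\qquad\ell^4(hp_{a\ell^2})(z)=-\partial_aP_a(|z|/\ell)+o(1),$$

uniformly in $z$ and in $1\le a\le8$.

In Lemma 4 put $a=s/\ell^2\in[1,2]$, $a'=s'/\ell^2\in[3,4]$ and $\zeta=|x-y|/\ell\in[\frac12,2]$. Then $\beta=p_{s+s'}(0)/p_{2s}(0)=O(1)$, and

$$\omega=P_{2a}(\zeta)\Big(1+\frac1{2a}-\frac{\zeta^2}{16a^2}\Big)+o(1),$$

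$$(v,u_x)=P_{a+a'}(0)\Big(e^{-\zeta^2/4(a+a')}-e^{-\zeta^2/8a}\Big)+o(1).$$

Both leading terms are bounded below by positive constants, which proves (4.7).

## Appendix B: Trial Function for the Pair Gas

We place $M$ pairs in a box of large side $L$. Put $a=L^{1/4}$, and let $\phi_a$ be $\phi$ restricted to $|z|\le a$. Choose two cutoffs:

- The function $\chi$ vanishes within distance $2a$ of the boundary and satisfies $0\le\chi\le1$, $|\nabla\chi|\lesssim1/L$ and $\sum\chi^2\gtrsim L^2$.
- The function $q(d)$ is $0$ for $d\le5a$, is $1$ for $d\ge L^{1/2}$, and is linear in $\ln d$ in between. Thus $\sum_x|\nabla q(|x|)|^2\lesssim1/\ln L$.

Define

$$F=\prod_i\chi(x_i)\,\min_{i<j}q(|x_i-x_j|),\qquad\Psi=\sum_{\{x_i,y_i\}}F\prod_i\phi_a(x_i-y_i)\,c^\dagger_{x_i\uparrow}c^\dagger_{y_i\downarrow}|0\rangle .$$

Different pairs are at least $3a$ apart. In the expectation value, $H$ therefore acts on each pair separately.

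The two-electron Hamiltonian $H^{(2)}$ is real, symmetric and of finite range. For any real, finitely supported multiplier $g$ on two-electron configurations $\xi$, the eigenvalue equation gives

$$\big(g\phi,(H^{(2)}-E_2)g\phi\big)=-\tfrac12\sum_{\xi,\xi'}H^{(2)}_{\xi\xi'}\,\phi(\xi)\phi(\xi')\,\big(g(\xi)-g(\xi')\big)^2 .$$

Applying this to each pair, and using the exponential decay of $\phi$, we find

$$\frac{(\Psi,H\Psi)}{\|\Psi\|^2}-ME_2\lesssim\frac{\sum|\nabla F|^2}{\sum F^2}+Me^{-ca}.$$

Under the normalized weight $\prod_i\chi(x_i)^2$, the probability that some two points are closer than $L^{1/2}$ is $O(M^2/L)$. When this is small, $\sum F^2\ge\frac12(\sum\chi^2)^M$. The squared gradient of the minimum is at most the sum of the squared gradients of its entries. Therefore

$$\frac{(\Psi,H\Psi)}{\|\Psi\|^2}-ME_2\lesssim\frac{M}{L^2}+\frac{M^2}{L^2\ln L}.$$

Letting $L\to\infty$ at fixed $M$ gives the equality in part (a).

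For part (b) at small $n$, take $L=\lceil n^{-1/2}\ln(1/n)\rceil$ and $M=\lceil nL^2/2\rceil$. Tile a large system by these boxes and occupy a fraction $nL^2/2M$ of them. The boxes do not interact, and the excess energy per site is

$$O\Big(\frac n{L^2}+\frac{n^2}{\ln L}\Big)=O\Big(\frac{n^2}{\ln(1/n)}\Big).$$

For $n$ bounded away from zero, the upper bound holds because $\varepsilon(n)$ is bounded.

## References

1. H. Yokoyama and M. Ogata, J. Phys. Soc. Jpn. **65** (1996) 3615; arXiv:cond-mat/9607050.
2. V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64** (1990) 475.
3. H. Q. Lin, Phys. Rev. B **44** (1991) 4674.
4. M. Yu. Kagan and T. M. Rice, J. Phys.: Condens. Matter **6** (1994) 3771.
5. C. S. Hellberg and E. Manousakis, Phys. Rev. B **52** (1995) 4639; arXiv:cond-mat/9411042.
6. P. E. Kornilovitch, *Two-particle bound states on a lattice*, arXiv:2305.02548, §11; *Stable pair liquid phase in fermionic systems*, arXiv:2204.02214.
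7. Y. Goto, *Stability and thermodynamic limit of $N+M$ fermion systems with point interactions*, arXiv:2612.22150.
8. E. H. Lieb, Phys. Rev. Lett. **62** (1989) 1201.
9. M. B. Hastings, arXiv:2205.12325; arXiv:2412.03564.
10. B. Sutherland, Phys. Rev. B **12** (1975) 3795; P. Schlottmann, Phys. Rev. B **36** (1987) 5177.
11. F. J. Dyson, Phys. Rev. **106** (1957) 20.
12. E. H. Lieb and J. Yngvason, J. Stat. Phys. **103** (2001) 509.
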